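# Efficient network tomography without route flow sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network tomography estimates mean route flows from link counts. For Poisson traffic the likelihood is a sum over a huge set of latent route flows, so efficient inference has relied on sampling from that set. We show that sampling is unnecessary for broad classes of busy networks, even when most routes are nearly always empty. Under two explicit conditions, the Fisher information is, to small relative error in every direction, the entrywise exponential of a regression matrix minus one. An explicit unbiased estimator then attains the Cramér–Rao bound to the same accuracy. The conditions hold for every fixed network in heavy traffic, for totally unimodular networks of small leverage, and for acyclic networks with busy links and roughly Markov route choice. We also determine how much data the worst network needs. With $r$ routes of mean at most $\Lambda$, accuracy $\varepsilon$ takes $\varepsilon^{-2}(r\Lambda)^{(1+o(1))\log_2 r}$ observations. Under total unimodularity, polynomially many suffice.

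*Key words:* Cramér–Rao bound, cumulant, Fisher information, origin–destination, transport, unimodular matrix.

## 1. Introduction

Vardi (1996) posed the problem of estimating the means of independent Poisson route flows from repeated counts on the links of a network. He proved that the means are identifiable. He also found the likelihood impractical, because it sums over all route flows compatible with the counts. Later work has responded in two ways.

The first response keeps the likelihood and samples the latent flows [Tebaldi and West (1998)]. Hazelton (2015) showed that the original sampler can become stuck and proposed a modification for totally unimodular routing matrices; see also Hazelton, McVeagh and van Brunt (2021). General running time guarantees remain out of reach. Approximate counting is now possible for bounded integer flows [Chen and Liu (2026)]. However, the totally unimodular case includes counting independent sets in bipartite graphs [Guo and Jerrum (2023)], and the recent algorithm of Liu and Yin (2026) for that problem is far from polynomial.

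The second response uses moments or a normal approximation [Vardi (1996), Cao et al. (2000)]. Two moments need not identify the means. Singhal and Michailidis (2007) studied identification from higher cumulants, and Lev-Ari, Ephraim and Mark (2020) fitted unbiased cumulant estimates by least squares. Chen and Cao (2007) proved that suitable one-dimensional projections of the counts are fully efficient in a Gaussian model. We know of no corresponding result for integer-valued traffic. Indeed, the benchmark is missing, since the Fisher information involves the same sum as the likelihood.

In this paper we find that benchmark and attain it. Let $A$ be the routing matrix and $\Sigma$ the covariance matrix of the counts. Our main result, Theorem 3, gives conditions under which the Fisher information is within a factor $1+O(\varepsilon)$, in every direction, of the matrix with entries

$$\exp\{(A^{\mathsf T}\Sigma^{-1}A)_{jl}\}-1 .$$

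Under the same conditions, solving one linear system gives an unbiased estimator whose covariance is within that factor of the Cramér–Rao bound. The bounds are nonasymptotic, and individual routes need not be busy. Relative accuracy matters because the eigenvalues of the information matrix span many orders of magnitude, and the smallest ones govern the estimation error.

Hazelton (2015) also cautioned that identifiability might be of use only with a very long series of counts. Theorem 4 determines how long that series must be in the worst case.

Our estimator combines the projections of Chen and Cao (2007) with the $k$-statistics used by Lev-Ari, Ephraim and Mark (2020). The proofs use classical Charlier expansions and the binomial relations of Diaconis and Sturmfels (1998). Series similar to ours are familiar in models with Gaussian noise [Bandeira, Niles-Weed and Rigollet (2019), Kunisky, Wein and Bandeira (2019)]. Here there is no added noise, and we must show that the arithmetic of the counts holds almost no further information.

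Section 2 describes the model. Section 3 gives the estimator and the efficiency theorem, and Section 4 treats sample size. Section 5 verifies the conditions for three classes of networks, and Section 6 discusses limitations. Proofs are collected in the Appendix.

## 2. Traffic models

There are $n$ monitored links and $r$ routes. The routing matrix $A$ is an $n\times r$ zero–one matrix with distinct nonzero columns $a_1,\dots,a_r$. We delete redundant counts, so that its rows are linearly independent. The route flows $x_j\sim\mathrm{Pois}(\theta_j)$ are independent, with $\theta_j>0$. We observe $N$ independent copies $y^{(1)},\dots,y^{(N)}$ of

$$y=Ax .$$

Put $\Theta=\operatorname{diag}(\theta)$ and $\Sigma=A\Theta A^{\mathsf T}$. Let $\mathcal I$ be the Fisher information about $\theta$ in one observation of $y$. The information in $x$ is $\Theta^{-1}$.

We write $P\preceq Q$ if $Q-P$ is positive semidefinite, and $P^{\circ k}$ for the entrywise power. The Euclidean norm of a vector or tensor is $|\cdot|$. The letter $C$ denotes absolute constants.

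For a positive definite $n\times n$ matrix $S$, define

$$K_S=A^{\mathsf T}S^{-1}A,\qquad \kappa_S=\max_j\,(K_S)_{jj},\qquad J_{S,d}=\sum_{k=1}^d\frac{K_S^{\circ k}}{k!}. \tag{1}$$

When $S=\Sigma$ we write $K$, $\kappa$ and $J_d$. The limit $J=\lim_d J_d$ has entries $e^{K_{jl}}-1$.

We call $\kappa$ the *leverage*. It is the largest squared Mahalanobis distance by which one vehicle can move the counts. It can be small even when every $\theta_j$ is small.

**Example 1.** A road has $m$ successive sections, each with two parallel monitored links. Its $r=2^m$ routes are indexed by $\sigma\in\{-1,1\}^m$. Give each route mean $F/r$. Then $K_{\sigma\sigma'}=(1+\sigma\cdot\sigma')/F$, so $\kappa=(m+1)/F$.

Each contrast $\prod_{i\in W}\sigma_i$ with $|W|=k\ge1$ is an eigenvector of $J$. Its eigenvalue is

$$r\,e^{1/F}\cosh^{m-k}(1/F)\,\sinh^k(1/F),$$

which is close to $rF^{-k}$ when $\kappa$ is small. Direct observation of the routes would give $r/F$ for every contrast.

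## 3. Tools for statistical inference

### 3.1. An explicit estimator

The $k$th cumulant of the scalar $a_j^{\mathsf T}S^{-1}y$ is $\sum_l(K_S)_{jl}^k\,\theta_l$. Let $U_k(z_1,\dots,z_N)$ be Fisher's $k$-statistic of order $k$, the symmetric unbiased estimator of the $k$th cumulant. Define

$$b_j=\sum_{k=1}^d\frac1{k!}\,U_k\bigl(a_j^{\mathsf T}S^{-1}y^{(1)},\dots,a_j^{\mathsf T}S^{-1}y^{(N)}\bigr),\qquad \hat\theta=J_{S,d}^{-1}\,b . \tag{2}$$

Then $\mathsf E\,b=J_{S,d}\,\theta$. Hence $\hat\theta$ is unbiased for every $\theta$ whenever $J_{S,d}$ is invertible. It can be computed in a number of arithmetic operations polynomial in $r$, $d$ and $N$; see (11).

**Theorem 1.** *Let $S\succeq\Sigma$ and $N>d2^d$, and put $\delta=(d^3\kappa_S)^{1/2}$. Then*

$$\operatorname{Cov}(b)\preceq \frac{e^{2\delta}}{N}\Bigl(1+\frac{d2^d}{N-1}\Bigr)J_{S,d}.$$

*If $J_{S,d}$ is invertible, the same bound holds for $\operatorname{Cov}(\hat\theta)$ with $J_{S,d}^{-1}$ in place of $J_{S,d}$.*

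A logarithmic order $d$ always ensures invertibility.

**Proposition 1.** *There is a function $\Omega$, with $\log\Omega(r)=O(\log^2r/\log\log r)$ as $r\to\infty$, for which the following holds. If there are at most $r$ routes, $d\ge\lfloor2\log_2(r+1)\rfloor$ and $V\ge\max(1,\max_iS_{ii})$, then*

$$J_{S,d}\succeq\Omega(r)^{-1}\,V^{-\log_2(r+1)}\,I .$$

### 3.2. The information in link counts

Small leverage alone does not make $J$ a good approximation to $\mathcal I$.

**Example 2.** Hazelton (2015) gives a network that is not totally unimodular, with columns $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ and $(0,0,1)$. Let $\theta=(\lambda,\lambda,\lambda,1)$. As $\lambda\to\infty$, both $\kappa$ and $J$ tend to zero. But $y_1+y_2+y_3$ has the same parity as $x_4$, and this bit alone gives $\mathcal I_{44}\ge4/(e^4-1)$.

We need a condition that excludes such effects. Multiplying each $\theta_j$ by $z_j=e^{a_j\cdot t}$ leaves the conditional law of $x$ given $y$ unchanged. In standard units, it changes $\theta$ by the vector with entries

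$$v_j=\sqrt{\theta_j}\,(z_j-1). \tag{3}$$

As $t$ ranges over $\mathbb R^n$, these vectors form a surface. Its tangent space at the origin is the column space of $\Theta^{1/2}A^{\mathsf T}$. Let $\Pi$ be the orthogonal projection onto that space.

**Definition.** The model is *$(g,\eta)$-flat* if there are linear maps $Q_p:(\mathbb R^r)^{\otimes p}\to\mathbb R^r$, of operator norm at most $\eta^{p-1}$, such that every vector (3) satisfies

$$(I-\Pi)v=\sum_{p=2}^gQ_p\,v^{\otimes p}. \tag{4}$$

It suffices that $v-\sum_pQ_pv^{\otimes p}$ lie in the tangent space, because we may then replace $Q_p$ by $(I-\Pi)Q_p$.

Every model is flat for some $g$ and $\eta$. To see this, take a move of a route flow sampler, that is, an integer vector $m=m^+-m^-$ with $Am=0$. It gives the identity $z^{m^+}=z^{m^-}$. Expanding this identity expresses $m^{\mathsf T}\Theta^{-1/2}v$ through terms of degree at least two in $v$. The vectors $\Theta^{-1/2}m$ span the range of $I-\Pi$, so (4) follows. Section 5 gives useful bounds on $\eta$.

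**Theorem 2.** *Let $\delta=(d^3\kappa)^{1/2}$. For every model, $\mathcal I\succeq e^{-2\delta}J_d$. If the model is $(g,\eta)$-flat, $\delta\le1/2$ and $\gamma=2\eta(d+g)\le1/2$, then also*

$$\mathcal I\preceq(2-e^\delta)^{-2}J_d+2\gamma^{2d}\,\Theta^{-1}.$$

Neither $n$ nor $r$ appears in these bounds. They lead to our main result.

**Theorem 3.** *Let the model be $(g,\eta)$-flat, let $0<\varepsilon\le1/2$, and suppose that*

$$d^3\kappa\le\varepsilon^2,\qquad\gamma=2\eta(d+g)\le\tfrac12, \tag{5}$$

$$\max(\kappa,\gamma^2)^d\,\Theta^{-1}\preceq\varepsilon J_d. \tag{6}$$

*Then:*

(i) *The Fisher information satisfies $(1+C\varepsilon)^{-1}J\preceq\mathcal I\preceq(1+C\varepsilon)J$.*

(ii) *If $\Sigma\preceq S\preceq(1+\varepsilon/d)\Sigma$ and $N\ge1+d2^d/\varepsilon$, the unbiased estimator (2) satisfies*

$$\operatorname{Cov}(\hat\theta)\preceq(1+C\varepsilon)\,(N\mathcal I)^{-1}.$$

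*If every $\theta_j$ lies in $[\Lambda^{-1},\Lambda]$, then (6) follows from (5) whenever*

$$d\ge C\log(2r)\log(2r\Lambda/\varepsilon). \tag{7}$$

Thus, for bounded $g$, it is enough that $\kappa$ and $\eta$ be smaller than an inverse power of $\log(r\Lambda)$. The maps $Q_p$ are used only in the proof, and the estimator does not need them.

Nor need $\Sigma$ be known. Let $\hat\Sigma$ be the sample covariance of $N_0$ further observations. Then

$$\mathsf E\,|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I|^2=\frac{n^2+n}{N_0-1}+\frac1{N_0}\sum_j\theta_jK_{jj}^2,$$

and the last sum is at most $n\kappa$. By Markov's inequality, $S=\hat\Sigma/(1-\varepsilon/(3d))$ meets the requirement in (ii) except with probability $Cn^2d^2/(\varepsilon^2N_0)$. The conclusions then hold conditionally on $S$.

## 4. The length of the observation series

Let $N^*(r,\Lambda,\varepsilon)$ be the least $N$ with the following property. For every routing matrix with at most $r$ routes, some estimator has $\mathsf E(\hat\theta_j-\theta_j)^2\le\varepsilon^2$ for all $j$ and all $\theta\in(0,\Lambda]^r$. The estimator may be biased and may take any amount of computation.

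**Theorem 4.** *As $r\to\infty$, uniformly over $\Lambda\ge1$ and $0<\varepsilon\le\Lambda/16$,*

$$N^*(r,\Lambda,\varepsilon)=\varepsilon^{-2}\,(r\Lambda)^{(1+o(1))\log_2r}.$$

The estimator (2) attains the upper bound, and the road of Example 1 gives the lower bound. So identifiability does not imply a polynomial sample size, even with at most one expected vehicle per route. Total unimodularity, which Hazelton (2015) assumed for computational reasons, removes this difficulty.

**Proposition 2.** *Let $A$ be totally unimodular. For each route $j$ there are vectors $t',t''$, depending only on $A$, such that $\theta_j=\operatorname{Cov}(t'\cdot y,\ t''\cdot y)$. If $\Lambda\ge1$ and $\theta\in(0,\Lambda]^r$, the corresponding sample covariance has variance at most $3r^2\Lambda^2/(N-1)$.*

This is a quantitative form of a classical fact: for a unimodular system, the matrices $a_ja_j^{\mathsf T}$ are linearly independent [see Melo and Viviani (2012)].

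## 5. Applications

### 5.1. Application 1: Any network in heavy traffic

Fix $A$ and $\theta_0$, and let $\theta=\lambda\theta_0$. Then $K=K_0/\lambda$. Rescaling (4) shows that we may take $\eta=\eta_0/\sqrt\lambda$ with $g$ fixed.

Choose any $d$ for which $J_d$ is invertible. The left side of (6) is $O(\lambda^{-d-1})$, while the least eigenvalue of $J_d$ has order at least $\lambda^{-d}$. So Theorem 3 applies with $\varepsilon=O(\lambda^{-1/2})$ as $\lambda\to\infty$. The lowest cumulants that identify $\theta$ therefore carry asymptotically all of the information.

### 5.2. Application 2: Totally unimodular networks

**Proposition 3.** *If $A$ is totally unimodular, the model is $(r,\ r^2\sqrt\kappa)$-flat.*

Choose $d$ according to (7). Then Theorem 3 applies to every totally unimodular network with

$$\kappa\le\min\Bigl\{\frac{\varepsilon^2}{d^3},\ \frac1{16r^4(d+r)^2}\Bigr\}.$$

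Busy and light routes may be mixed freely. Example 2 shows that this conclusion fails for general matrices.

### 5.3. Application 3: Large networks with many light routes

Consider an acyclic network with one source and one sink. Several origins and destinations can be joined to these by entry and exit links. Every source–sink path is a route. Every link is monitored and lies on a route, and routes have at most $\ell$ links.

Let $\pi$ be a Markov route choice law, so that $\pi_j$ is a product of positive turning probabilities. Logit choice with additive link costs is an example. Write $\pi(e)$ for the probability of using link $e$. We assume only that

$$F\pi_j\le\theta_j\le MF\pi_j\qquad\text{for all }j,$$

for some $F$ and $M$. All $r$ means remain free parameters. Put $\mu=F\min_e\pi(e)$, which is a lower bound on the mean count of every link.

**Proposition 4.** *In this model $\kappa\le\ell/\mu$, and the model is $(2,\ 2\ell\sqrt{M/\mu})$-flat.*

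Suppose $\mu\ge1$. Then $\pi_j\ge F^{-\ell}$, so $r\le F^\ell$, and (7) allows $d=O\{\ell^2\log^2(2MF/\varepsilon)\}$. Theorem 3 applies as soon as

$$\mu\ge\max\{\ell d^3/\varepsilon^2,\ 64M\ell^2(d+2)^2\}.$$

For fixed $M$ and $\varepsilon$, this requirement is polynomial in the route length and in $\log F$. The number of routes may be exponential in $\ell$, with exponentially small means.

## 6. Discussion

In the networks of Section 5, the $r$ statistics $b_j$ retain almost all of the Fisher information. Sampling the route flows cannot appreciably reduce the asymptotic variance of estimated means. This holds even when the route flows themselves are far from normal.

There are several limitations. The constants are conservative, and we have not studied performance on data. The efficiency theorem does not cover very lightly used links. The estimator can be negative, although truncation at zero only reduces each squared error. Our results concern mean flows estimated from repeated counts. They do not provide a sampler for the realized flows on a single day.

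Theorems 1 and 2, and the deduction of (i) and (ii) from (5) and (6), use only that $A$ has integer entries. They therefore extend to overdispersed traffic made up of Poisson platoons of bounded size, with a column $ma_j$ for platoons of size $m$ on route $j$.

In Example 2 the extra information comes from a congruence. It remains open whether adding such congruences to the cumulants always restores efficiency when the leverage is small.

## Appendix

### Polynomials in Poisson counts

Write a polynomial as $f(v)=\sum_k\langle f_k,v^{\otimes k}\rangle$, with each tensor $f_k$ symmetric. Define

$$\|f\|^2=\sum_kk!\,|f_k|^2 .$$

Nonsymmetric representing tensors give an upper bound on this norm. The associated inner product is $(f,\phi)=f(\partial)\phi(0)$, which also makes sense for a power series $\phi$. It satisfies

$$(f,\ e^{y\cdot t}\phi(t))=(f(y+\cdot),\ \phi). \tag{8}$$

We write $[\phi]_d$ for the terms of $\phi$ of degree at most $d$.

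Let $L_v=\prod_j(1+v_j/\sqrt{\theta_j})^{x_j}e^{-v_j\sqrt{\theta_j}}$. Its Taylor coefficients in $v$ are the Charlier polynomials, which form a basis of the polynomials in $x$. Direct calculation gives $\mathsf E\,L_vL_w=e^{v\cdot w}$. Comparing coefficients shows that

$$h\longmapsto\tilde h,\qquad\tilde h(v)=\mathsf E\{h(x)L_v\},$$

is a bijection of polynomials with $\mathsf E\,h^2=\|\tilde h\|^2$.

Fix $S\succeq\Sigma$. Put $\alpha_j=S^{-1/2}a_j$, $\xi=S^{-1/2}y$ and $\delta=(d^3\kappa_S)^{1/2}$. Then $|\alpha_j|^2\le\kappa_S$ and $\sum_j\theta_j\alpha_j\alpha_j^{\mathsf T}\preceq I$. Define

$$u(t)_j=\sqrt{\theta_j}\,(e^{\alpha_j\cdot t}-1),\qquad(Bt)_j=\sqrt{\theta_j}\;\alpha_j\cdot t .$$

The map $B$ is a contraction, and it is an isometry if $S=\Sigma$. Since $L_{u(t)}=e^{t\cdot\xi}/\mathsf E\,e^{t\cdot\xi}$,

$$\mathsf E\{h\,e^{t\cdot\xi}\}=\tilde h(u(t))\;\mathsf E\,e^{t\cdot\xi}. \tag{9}$$

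**Lemma 1.** *Every polynomial $f$ on $\mathbb R^r$ satisfies $\|[f\circ u-f\circ B]_d\|\le(e^\delta-1)\|f\|$.*

*Proof.* Write $u(t)=\sum_{p\ge1}B_pt^{\otimes p}/p!$, where $(B_pT)_j=\sqrt{\theta_j}\langle\alpha_j^{\otimes p},T\rangle$. Let $T\alpha_j$ denote contraction in the first index. Then

$$|B_pT|^2\le\kappa_S^{p-1}\sum_j\theta_j|T\alpha_j|^2\le\kappa_S^{p-1}|T|^2 .$$

So the part of $\langle f_m,u(t)^{\otimes m}\rangle$ of degree $m+i$ is represented by a tensor of norm at most

$$\kappa_S^{i/2}|f_m|\sum_{p_1+\dots+p_m=m+i}\ \prod_l\frac1{(p_l-1)!}=\kappa_S^{i/2}|f_m|\,\frac{m^i}{i!}.$$

If $m+i\le d$, then $m\le d$ and $(m+i)!\le d^im!$. The polynomial norm of this part is therefore at most $(\delta^i/i!)\sqrt{m!}\,|f_m|$.

For fixed $i$, different values of $m$ give different degrees. Their total contribution thus has norm at most $(\delta^i/i!)\|f\|$. The terms with $i=0$ make up $f\circ B$. Summing over $i\ge1$ proves the lemma. ∎

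**Lemma 2.** *Let $G$ be a polynomial of degree at most $d$, and let $P(z)=\mathsf E\,G(\xi+z)$. Then $\mathsf E\,G(\xi)^2\le e^{2\delta}\|P\|^2$.*

*Proof.* Put $h=G(\xi)$. By (8) and (9),

$$\mathsf E\,h^2=(G,\ \mathsf E\{he^{t\cdot\xi}\})=(P,\ \tilde h\circ u)\le\|P\|\,\|[\tilde h\circ u]_d\|.$$

Since $B$ is a contraction, Lemma 1 bounds the last factor by $e^\delta\|\tilde h\|=e^\delta(\mathsf E\,h^2)^{1/2}$. ∎

### Proof of Theorem 1

The $k$-statistic has the form [McCullagh (1987), Chapter 4]

$$U_k(z)=\sum_{s\in\{1,\dots,N\}^k}T^{(k)}_s\,z_{s_1}\cdots z_{s_k}.$$

If $s$ has $m$ distinct entries, its coefficient is

$$T^{(k)}_s=\tau_m=\frac{(-1)^{m-1}(m-1)!}{N(N-1)\cdots(N-m+1)}.$$

For independent and identically distributed $Z_1,\dots,Z_N$ and constants $z_1,\dots,z_N$,

$$\mathsf E\,U_k(Z+z)=\operatorname{cum}_k(Z_1)+U_k(z). \tag{10}$$

This is a form of the pairing formula of Tukey (1950). To check it, expand the left side and express the moments of $Z$ through cumulants. Each cumulant factor forces a block of indices to be equal and sums over their common value. If the block is proper and the other indices take $m$ distinct values, this sum is $m\tau_m+(N-m)\tau_{m+1}=0$. Only the two terms in (10) survive.

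Grouping indices by their set of distinct values also gives

$$\frac{U_k(z)}{k!}=\sum_{m=1}^k\tau_m\times\Bigl[\text{coefficient of }p^mq^k\text{ in }\prod_{s=1}^N\{1+p(e^{qz_s}-1)\}\Bigr]. \tag{11}$$

Truncated multiplication evaluates this for all $k\le d$ in $O(Nd^3)$ operations.

Now regard the $N$ periods as a single network, with block diagonal routing and weight matrices. This leaves $\kappa_S$ unchanged. Apply Lemma 2 to $G=c^{\mathsf T}(b-\mathsf E\,b)$. By (10), $P$ has no constant term, and its tensor of degree $k$ is

$$\frac1{k!}\,T^{(k)}\otimes\sum_jc_j\alpha_j^{\otimes k}.$$

Hence $\|P\|^2=\sum_{k\le d}|T^{(k)}|^2\,c^{\mathsf T}K_S^{\circ k}c/k!$.

A set of size $k$ has at most $m^k/m!$ partitions into $m$ blocks. Using $m\le2^{m-1}$, we obtain

$$N|T^{(k)}|^2\le\sum_{m=1}^k\frac{m^{k-1}}{\binom{N-1}{m-1}}\le\sum_{m\ge1}\Bigl(\frac{d2^{d-1}}{N-1}\Bigr)^{m-1}\le1+\frac{d2^d}{N-1}.$$

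This proves the bound for $b$. Multiplying on both sides by $J_{S,d}^{-1}$ gives the bound for $\hat\theta$. ∎

### Proof of Theorem 2

Take $S=\Sigma$, held fixed when differentiating in $\theta$. The information inequality gives

$$(c^{\mathsf T}J_dc)^2\le\operatorname{Var}(c^{\mathsf T}b)\;N\,c^{\mathsf T}\mathcal Ic .$$

Applying Theorem 1 and letting $N\to\infty$ proves the lower bound.

For the upper bound, the score of $y$ in direction $c$ is $\mathsf E(h_c\mid y)$, where $h_c=\sum_jc_j(x_j/\theta_j-1)$. We have $\tilde h_c(v)=c^{\mathsf T}\Theta^{-1/2}v$. The series $\phi=\tilde h_c\circ u$ satisfies

$$\phi(t)=\sum_jc_j(e^{\alpha_j\cdot t}-1),\qquad\|[\phi]_d\|^2=c^{\mathsf T}J_dc .$$

Suppose a polynomial $f=\tilde h$ satisfies $f\circ u=\phi$. By (9) and uniqueness of Laplace transforms, $\mathsf E(h\mid y)=\mathsf E(h_c\mid y)$. Therefore

$$c^{\mathsf T}\mathcal Ic\le\mathsf E\,h^2=\|f\|^2. \tag{12}$$

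We use flatness to construct such an $f$ with small norm.

*Reducing one term.* Take a homogeneous term $\langle T,v^{\otimes k}\rangle$, with $T$ symmetric and $k\le d$. Decompose it orthogonally as $T=\Pi^{\otimes k}T+\sum_{i=1}^kT_i$, where

$$T_i=\bigl(\Pi^{\otimes(i-1)}\otimes(I-\Pi)\otimes I^{\otimes(k-i)}\bigr)T .$$

Then $\sum_i|T_i|\le\sqrt k\,|T|$. In $\langle T_i,v^{\otimes k}\rangle$ we may replace the $i$th factor by $(I-\Pi)v$, and then by the right side of (4). This does not change the value at any point $u(t)$.

The replacement creates terms of degree $k+l$ for $1\le l<g$. The new term of degree $k+l$ has polynomial norm at most

$$\sqrt{(k+l)!}\,\sqrt k\,\eta^l|T|\le\{\eta(d+g)\}^l\sqrt{k!}\,|T|=(\gamma/2)^l\sqrt{k!}\,|T| .$$

The term left in degree $k$ depends only on $\Pi v$.

*Iterating.* Start with $\tilde h_c$ and reduce degrees $1,\dots,d$ in turn. Let $\rho_k$ be the norm of the part of degree $k$ once it has received all contributions from lower degrees. Then

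$$\rho_1^2=c^{\mathsf T}\Theta^{-1}c,\qquad\rho_k\le\sum_{m<k}(\gamma/2)^{k-m}\rho_m\quad(k\ge2).$$

Induction gives $\rho_k\le\gamma^{k-1}\rho_1$.

We finish with a polynomial $f=w+R$ such that $f\circ u=\phi$. Here $w$ has degree at most $d$ and depends only on $\Pi v$. All terms of $R$ have degree greater than $d$, and

$$\|R\|^2=\sum_{k>d}\rho_k^2\le2\gamma^{2d}\,c^{\mathsf T}\Theta^{-1}c .$$

*Bounding $w$.* Since $u(0)=0$, we have $[w\circ u]_d=[\phi]_d$. Since $B$ is an isometry onto the range of $\Pi$, we have $\|w\circ B\|=\|w\|$. Lemma 1 now gives

$$(c^{\mathsf T}J_dc)^{1/2}\ge(2-e^\delta)\|w\| .$$

Substituting $\|f\|^2=\|w\|^2+\|R\|^2$ in (12) completes the proof. ∎

### Proof of Proposition 1

A sparse function on the cube can be detected from few coordinates. This idea comes from population recovery [Wigderson and Yehudayoff (2016), Lovett and Zhang (2015), De, Saks and Tang (2016)]. We prove the form that we need.

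Let $s=r+1$, and let $f\ne0$ be a real function on $\{0,1\}^n$ with at most $s$ support points. For a set $W$ of coordinates, let $f_W$ be the marginal obtained by summing over the other coordinates. Put

$$\Phi(\beta)=\max_W\beta^{|W|}\|f_W\|_1,\qquad0<\beta\le\tfrac12 .$$

*Step 1: dependence on $\beta$.* Suppose $W$ attains the maximum. For each $i\in W$,

$$(1-\beta)\|f_W\|_1\le\|f_W\|_1-\|f_{W\setminus i}\|_1\le2\sum\min\{|f_W(z)|,|f_W(z')|\},$$

where the sum runs over the cube edges $zz'$ in direction $i$.

Any $m$ vertices of a cube span at most $\frac12m\log_2m$ edges [Hart (1976)]. Sum over $i$ and apply this fact to the level sets of $|f_W|$. We obtain

$$|W|\le\frac{\log_2s}{1-\beta}. \tag{13}$$

As a function of $\log\beta$, $\log\Phi$ is piecewise linear with slope $|W|$. Integrating (13) from $\beta$ to $1/2$ gives

$$\Phi(\beta)\ge\beta^{\log_2s}\,\Phi(1/2). \tag{14}$$

*Step 2: a bound at $\beta=1/2$.* Put $q=1/(2+\sqrt{\log s})$. We repeatedly restrict $f$ by fixing a coordinate. Call a coordinate balanced if each of its values occurs on at least a fraction $q$ of the current support.

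If there is a balanced coordinate, fix the value that retains at least half of the $\ell_1$ norm. The support size is multiplied by at most $1-q$.

Otherwise let $z$ be the coordinatewise majority point of the support. If $z$ carries at least two thirds of the norm, stop. The sum of the restricted function is then at least one third of its norm in absolute value.

If $z$ carries less, some $z'\ne z$ carries at least a fraction $1/(3s)$ of the norm. Choose $i$ with $z'_i\ne z_i$ and fix that coordinate at $z'_i$. The support size is multiplied by at most $q$.

There are at most $q^{-1}\log s$ steps of the first kind and $\log s/\log(1/q)$ of the second. Taking $W$ to be the set of fixed coordinates gives $\Phi(1/2)\ge\|f\|_1/\omega$, where

$$\omega=3\cdot4^{q^{-1}\log s}\,(6s)^{\log s/\log(1/q)} .$$

*Step 3: the eigenvalue bound.* Given $c\ne0$, set $f(a_j)=c_j$ and $f(0)=-\sum_jc_j$, with $f=0$ elsewhere. Let $m_U=\sum_zf(z)\prod_{i\in U}z_i$, so that $m_\emptyset=0$. Put $d_0=\lfloor2\log_2s\rfloor$.

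We have $a_{ij}=\alpha_j\cdot S^{1/2}e_i$ and $|S^{1/2}e_i|^2\le V$. For $1\le|U|=k\le d_0$, Cauchy–Schwarz therefore gives

$$m_U^2\le V^k\,c^{\mathsf T}K_S^{\circ k}c\le(d_0V)^k\,c^{\mathsf T}J_{S,d}c .$$

By inclusion–exclusion, $\|f_W\|_1\le3^{|W|}\max_{U\subseteq W}|m_U|$.

Take $\beta=(9d_0V)^{-1/2}$. By (13), a maximizing $W$ has size at most $d_0$. Hence $\Phi(\beta)^2\le c^{\mathsf T}J_{S,d}c$. Combining this with (14) and Step 2,

$$c^{\mathsf T}J_{S,d}c\ge\omega^{-2}(9d_0V)^{-\log_2s}|c|^2 .$$

We may take $\Omega(r)=\omega^2(9d_0)^{\log_2s}$. ∎

### Proof of Theorem 3

We have $\Theta^{1/2}K\Theta^{1/2}=\Pi\preceq I$. The Schur product theorem then gives $K^{\circ k}\preceq\kappa^{k-1}\Theta^{-1}$. By (6), $J_d$ is invertible and

$$J_d\preceq J\preceq J_d+\kappa^d\Theta^{-1}\preceq(1+\varepsilon)J_d .$$

Theorem 2 gives

$$e^{-2\varepsilon}J_d\preceq\mathcal I\preceq\{(2-e^\varepsilon)^{-2}+2\varepsilon\}J_d. \tag{15}$$

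These two displays prove (i).

In (ii) we have $K/(1+\varepsilon/d)\preceq K_S\preceq K$. So $\kappa_S\le\kappa$, and the Schur product theorem gives $J_{S,d}\succeq e^{-\varepsilon}J_d$. Theorem 1 and (15) now prove (ii).

Finally, (5) implies $\max(\kappa,\gamma^2)\le1/4$. Apply Proposition 1 with $V=r\Lambda$. It shows that (6) holds if $d\ge\lfloor2\log_2(r+1)\rfloor$ and

$$4^d\ge\varepsilon^{-1}\Lambda\,\Omega(r)\,(r\Lambda)^{\log_2(r+1)}.$$

Both inequalities follow from (7). ∎

### Proof of Theorem 4

*Upper bound.* Take $d=\lfloor2\log_2(r+1)\rfloor$ and $S=d^3\Lambda AA^{\mathsf T}$. Then $S\succeq\Sigma$ for every admissible $\theta$. Also $d^3\kappa_S\le1$ and $S_{ii}\le d^3r\Lambda$. For $N>d2^d$, Theorem 1 and Proposition 1 give

$$\operatorname{Var}(\hat\theta_j)\le2e^2\,\Omega(r)\,(d^3r\Lambda)^{\log_2(r+1)}/N .$$

Since $d2^d\le d(r+1)^2\Lambda^2/\varepsilon^2$, the upper bound follows.

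*Lower bound.* Use the road of Example 1 with $m=\lfloor\log_2r\rfloor$ sections. Put $\psi=8\varepsilon/\Lambda\le1/2$ and compare

$$\theta^0_\sigma=\frac\Lambda2,\qquad\theta^1_\sigma=\frac\Lambda2\Bigl(1+\psi\prod_{i=1}^m\sigma_i\Bigr).$$

Under both, the total number $D$ of vehicles is Poisson with mean $\nu=2^{m-1}\Lambda$.

Condition on $D$, and let $\sigma^1,\dots,\sigma^D$ be the routes taken. Their likelihood ratio is

$$\sum_{U\subseteq\{1,\dots,D\}}\psi^{|U|}\prod_{i=1}^m\prod_{w\in U}\sigma_i^w .$$

Under $\theta^0$ all the signs are independent. Given the counts on section $i$, the conditional mean of $\prod_{w\in U}\sigma_i^w$ is the average of these products over all subsets of size $k=|U|$. The averages are orthogonal for different $k$, and each has mean square $\binom Dk^{-1}$.

The conditional chi-squared divergence between the two laws of $y$ is thus zero if $D=0$. Otherwise it equals

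$$\sum_{k=1}^D\psi^{2k}\binom Dk^{2-m}\le\psi^2\bigl(\tfrac43D^{2-m}+4^{1-D}\bigr).$$

We have $\Pr(D\le\nu/2)\le e^{-\nu/8}$ and $\nu\ge2^{m-1}$. For large $m$, the unconditional divergence therefore satisfies $\chi^2\le C\psi^2(\nu/2)^{2-m}$.

Each coordinate of $\theta^1$ differs from that of $\theta^0$ by $4\varepsilon$. An estimator of the required accuracy yields a test with both error probabilities at most $1/4$. The Kullback–Leibler divergence for $N$ observations is at most $N\chi^2$, so Pinsker's inequality forces $N\chi^2\ge1/2$. Since $\nu/2>r\Lambda/8$,

$$N\ge C^{-1}\Lambda^2\varepsilon^{-2}(r\Lambda/8)^{m-2}.$$

This is the required lower bound. ∎

### Proof of Proposition 2

We use the theorem of Hoffman and Kruskal (1956). For a totally unimodular constraint matrix and integer bounds, every nonempty face of the feasible polyhedron contains an integer point.

First, the system

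$$a_j\cdot t=2,\qquad|a_l\cdot t|\le1\quad(l\ne j)$$

is feasible. This is clear if $a_j$ is outside the span of the other columns. Otherwise, by linear programming duality, the maximum of $a_j\cdot t$ under the inequalities equals

$$\min\Bigl\{\|c\|_1:\sum_{l\ne j}c_la_l=a_j\Bigr\}.$$

The minimum is attained at an integer vector. It is at least 2, because $a_j\ne0$ and $a_j\ne\pm a_l$. Scaling gives feasibility.

Choose an integer solution $t$, and put $f=A^{\mathsf T}t$. The system $\lfloor f/2\rfloor\le A^{\mathsf T}t'\le\lceil f/2\rceil$ is solved by $t/2$, so it has an integer solution $t'$. Put $t''=t-t'$.

Both $A^{\mathsf T}t'$ and $A^{\mathsf T}t''$ have entries in $\{0,\pm1\}$. Both equal 1 at $j$, and they have no other common nonzero entry. Hence $t'\cdot y$ and $t''\cdot y$ have covariance $\theta_j$ and variances at most $r\Lambda$. Their joint cumulant of order $(2,2)$ is also $\theta_j$. The sample covariance thus has variance at most

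$$\frac{\theta_j}N+\frac{r^2\Lambda^2+\theta_j^2}{N-1}\le\frac{3r^2\Lambda^2}{N-1}.$$

∎

### Proof of Proposition 3

Following Hazelton (2015), choose a basis $\mathcal B$ of columns with the largest total mean. For $j\notin\mathcal B$, write $a_j=\sum_{i\in\mathcal B}\sigma_{ij}a_i$. Total unimodularity gives $\sigma_{ij}\in\{0,\pm1\}$. By basis exchange, $\theta_i\ge\theta_j$ whenever $\sigma_{ij}\ne0$.

Let $\lambda=\theta_{i_0}$ be the least mean in $\mathcal B$. Choose $t\ne0$ orthogonal to the other basis columns. Every column not orthogonal to $t$ has mean at most $\lambda$. Therefore

$$t^{\mathsf T}\Sigma t=\sum_j\theta_j(a_j\cdot t)^2\le r\lambda\kappa\;t^{\mathsf T}\Sigma t,$$

and so $\lambda\ge1/(r\kappa)$.

Let $\zeta=z-1$ in (3). For $j\notin\mathcal B$, expand the identity $z_j\prod_{\sigma_{ij}=-1}z_i=\prod_{\sigma_{ij}=1}z_i$. It becomes

$$\zeta_j-\sum_i\sigma_{ij}\zeta_i=\sum_{p=2}^rq_{jp}(\zeta),$$

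where $q_{jp}$ is a signed sum of at most $r^p$ distinct squarefree monomials of degree $p$.

Let $Q_pv^{\otimes p}$ have entry $\sqrt{\theta_j}\,q_{jp}(\zeta)$ for $j\notin\mathcal B$, and zero for $j\in\mathcal B$. Then $v-\sum_pQ_pv^{\otimes p}$ lies in the tangent space.

In each monomial of $q_{jp}$, every route has mean at least $\theta_j$, and at least $p-1$ routes are in $\mathcal B$. So each coefficient of $Q_p$, expressed in terms of $v$, is at most $\lambda^{-(p-1)/2}$ in absolute value. Summing squares gives

$$\|Q_p\|^2\le r^{p+1}\lambda^{-(p-1)}\le(r^4\kappa)^{p-1}.$$

∎

### Proof of Proposition 4

Let $f$ be a function on routes. Write $f(h)$, $f(e)$ and $f(o)$ for its conditional means under $\pi$, given respectively that the route begins with the path $h$, uses the link $e$, or visits the node $o$.

A *step* of a route is a triple $(h,o,e)$, where the initial path $h$ ends at $o$ and $e$ is the next link. Given a visit to $o$, the parts of the route before and after $o$ are independent.

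*Leverage.* We have $K_{jj}=\max f_j^2$, where $f$ ranges over the row space of $A$ subject to $\sum_l\theta_lf_l^2\le1$. Such an $f$ is additive over links. Hence $f(he)-f(h)=f(e)-f(o)$ depends only on $e$.

Call this increment $D_e$, except that for links leaving the source we put $D_e=f(e)$. Then $f_j=\sum_{e\in j}D_e$. Orthogonality of martingale increments gives

$$\sum_e\pi(e)D_e^2=\sum_l\pi_lf_l^2\le1/F .$$

Therefore $f_j^2\le\ell\sum_eD_e^2\le\ell/\mu$.

*Flatness.* The function $z$ in (3) is multiplicative over links. So $z(he)z(o)=z(h)z(e)$ at every step. With $\zeta=z-1$, this reads

$$\zeta(he)-\zeta(h)=\zeta(e)-\zeta(o)+\zeta(h)\zeta(e)-\zeta(he)\zeta(o). \tag{16}$$

For a function $Z$ of two routes, define

$$(\mathcal QZ)_j=\sum_{\text{steps of }j}\{Z(h,e)-Z(he,o)\},$$

where the conditional means refer to two independent routes.

Sum (16) along route $j$. The left side telescopes to $\zeta_j$ minus a constant. Constants lie in the row space of $A$, because every route uses exactly one link leaving the source. Since $o$ is the tail of $e$, the terms $\zeta(e)-\zeta(o)$ also sum to an element of the row space. Hence $\zeta-\mathcal Q(\zeta\otimes\zeta)$ lies in the row space.

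By Cauchy–Schwarz and then Jensen's inequality,

$$\sum_j\pi_j\Bigl(\sum_{\text{steps of }j}Z(h,e)\Bigr)^2\le\ell\sum_o\pi(o)\,\mathsf E(Z^2\mid\text{both routes visit }o)\le\frac{\ell^2F}\mu\,\mathsf E\,Z^2 .$$

Here $o$ ranges over the nodes other than the sink. The last inequality holds because $\pi(o)\ge\mu/F$ and a route visits at most $\ell$ such nodes. The same bound holds for the terms $Z(he,o)$. So $\mathcal Q$ has norm at most $2\ell\sqrt{F/\mu}$ as a map from $L^2(\pi\otimes\pi)$ to $L^2(\pi)$.

Finally, put $Q_2=\Theta^{1/2}\mathcal Q\,(\Theta^{-1/2}\otimes\Theta^{-1/2})$. Then $v-Q_2v^{\otimes2}$ lies in the tangent space. The bounds on $\theta$ give

$$\|Q_2\|\le\sqrt{MF}\cdot2\ell\sqrt{F/\mu}\cdot F^{-1}=2\ell\sqrt{M/\mu}.$$

∎
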